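\documentclass[11pt,letterpaper]{amsart}

\usepackage{mathtools,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Pp}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Ff}{\mathbb F}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cK}{\mathcal K}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\fil}{fil}
\DeclareMathOperator{\rsw}{rsw}

\title[A reciprocity law on a non-isotrivial K3 surface]
{The Brauer--Manin obstruction to weak approximation on a non-isotrivial K3 surface}
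\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Over every global field of characteristic two, we construct a K3 surface
with nonzero Kodaira--Spencer class whose rational points are Zariski
dense, and yet avoid an open set of local points to which the Brauer
group gives no obstruction. Thus the function field analogue of
Skorobogatov's conjecture, disproved by Valloni for a constant surface,
remains false for surfaces that vary in moduli.
\end{abstract}

\maketitle

\section{Introduction}

Skorobogatov \cite{Sk09} conjectured that the rational points of a K3
surface over a number field are dense in its Brauer--Manin set. Valloni
\cite[Theorem~1.1]{V2} recently showed that the analogous statement fails
over all global fields of characteristic two. His example is constant:
it is the surface of Dolgachev and Kond\={o} \cite{DK}. On that surface
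the Brauer--Manin condition is a differential equation whose solutions
fall into two families. An adelic point may change family from one place
to another, and a rational point may not.

Constant varieties are exceptions to many Diophantine statements over
function fields, beginning with the Mordell conjecture. The usual remedy
is to assume that the variety is not isotrivial or, more strongly, that
its Kodaira--Spencer class is nonzero. In this article we show that
neither assumption restores the conjecture.

Let $K$ be a global field of characteristic two. For
$r\in K\setminus\Ff_4$ put
\[
 \delta=r^2+r,\qquad \rho=\delta^2+\delta=r^4+r,
\]
and let $Y_r\subset\Pp^2_K\times\Pp^2_K$ be the surface
\begin{equation}\label{surface}
\begin{aligned}
 y_0(x_2^2+x_0x_2)+y_1(x_1^2+x_0x_1)&=\delta x_0(x_0y_2+x_1y_1+x_2y_0),\\
 x_0(y_2^2+y_0y_2)+x_1(y_1^2+y_0y_1)&=\delta y_0(x_0y_2+x_1y_1+x_2y_0).
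\end{aligned}
\end{equation}
For $\delta=1$ these equations define the Dolgachev--Kond\={o} surface.

\begin{thm}\label{main}
Let $r\in K\setminus K^2$, and suppose that $dr$ vanishes at a place $v_0$
at which $r^4+r$ is a unit. Then $Y_r$ has a Galois twist $X$ over $K$
with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The surface $X$ is a K3 surface with nonzero Kodaira--Spencer
class. In particular, it is not isotrivial.
\item The set $X(K)$ is Zariski dense.
\item There are nonempty open sets $U_v\subseteq X(K_v)$, one for each
place $v$, and a finite set of places $S$, such that
\[
 \prod_v U_v\subseteq X(\A_K)^{\Br(X)},\qquad
 X(K)\cap\prod_{v\in S}U_v=\emptyset .
\]
\end{enumerate}
In particular, $\overline{X(K)}\subsetneq X(\A_K)^{\Br(X)}$.
\end{thm}

Every $K$ contains such an $r$. Choose $v_0$ with more than four elements
in its residue field, a residue $r_0\notin\Ff_4$, and a uniformizer $\pi$,
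and take $r\equiv r_0+\pi^3\pmod{\pi^4}$.

\begin{rmk}
Part (iii) is also a stronger kind of failure than the one in \cite{V2}.
There, the image of the Brauer--Manin set in each $X(K_v)$ has empty
interior. Here the rational points miss an open subset of
$\prod_{v\in S}X(K_v)$, every point of which extends to a point of the
Brauer--Manin set.
\end{rmk}

The obstruction is a reciprocity law. Write $a=x_1/x_0$, $c=y_1/y_0$ and
${}'=d/d\rho$. The proof in \cite{V2} rests on the fact that $a\,dc$ is
regular modulo exact forms. On $Y_r$ this form acquires logarithmic poles
of residue $\rho$ along four disjoint curves. It then gives no
differential equation, but it still forces the Artin--Schreier equation
\begin{equation}\label{AS}
 u^2+u=\rho\,a'c'
\end{equation}
attached to a rational point to be unramified outside a fixed finite
set of places. Finitely many local conditions therefore guarantee a
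solution $u\in K^\times$.

We twist $Y_r$ so that the four curves are permuted by a cyclic quartic
extension $M/K$. The cyclic algebra $(M/K,u)$ then splits outside the
same fixed set, and the sum of its invariants gives a condition on the
local points. At $v_0$ we find two local points with invariants $0$ and
$1/2$. Kato's refined Swan conductor shows that no Brauer class of
$X_{K_{v_0}}$ distinguishes them.

\begin{rmk}
Although $X$ is geometrically simply connected, \eqref{AS} may be viewed
as an \'etale double cover of the Weil restriction of $X$ from $K$ to
$K^2$. From this point of view, which we shall not need, the argument is
of \'etale--Brauer type. It resembles those of Skorobogatov \cite{Sk99}
for bielliptic surfaces and of Harari and Skorobogatov \cite{HS} for
Enriques surfaces.
\end{rmk}

\subsection{Some literature over function fields}

Creutz and Voloch \cite{CV} proved that the Brauer--Manin obstruction is
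the only one for non-isotrivial curves of genus at least two. Kebekus,
Pereira and Smeets \cite{KPS} showed that it is insufficient for certain
simply connected fourfolds. The Brauer--Manin set of a supersingular K3
surface is studied in \cite{V1} and \cite{LS}.

From \cite{V2} we take the use of the form $a\,dc$, of its image under
the Cartier operator, and of the two rational covers obtained by
adjoining $\sqrt a$ and $\sqrt c$. The use of Swan conductors to control
evaluation maps follows Bright and Newton \cite{BN}. The proof of Zariski
density is the usual one for surfaces with two elliptic fibrations, as
in \cite{SD}.

\subsection{Notations}

Differentials are absolute unless a base is indicated, and $B_1=d\Oo$.
The Kodaira--Spencer class of a smooth variety $X/K$ is the class of the
extension
\[
 0\longrightarrow\Omega^1_K\otimes\Oo_X\longrightarrow\Omega^1_X
 \longrightarrow\Omega^1_{X/K}\longrightarrow0 .
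\]
We write $C$ for the Cartier operator, $\wp(u)=u^2+u$, and $F^2$ for the
subfield of squares of a field $F$. The ring of integers and the residue
field of $K_v$ are $\Oo_v$ and $k_v$, and we regard $k_v$ as a subfield
of $\Oo_v$.

A section $\theta$ of $\Omega^1/B_1$ on a smooth variety gives a
$2$-torsion Brauer class $[\theta]$, additively and compatibly with
evaluation at points \cite[Proposition~2.9]{V1}. Over a field,
$[f\,dh/h]$ is the Artin--Schreier symbol $[f,h)$, and
$[\theta]=[C\theta]$ if $\theta$ is closed. We use purity for the Brauer
group of regular schemes \cite{Ce}.

\section{A logarithmic form and two rational covers}

In this section $r$ is at first an indeterminate, and $\cY$ is the scheme
defined by \eqref{surface} over $R=\Ff_2[r,1/\rho]$. It is preserved by
the exchange of $x$ and $y$. On the open set $\cY^0=\{x_0y_0\neq0\}$,
write $x=(1:a:b)$, $y=(1:c:e)$ and $z=b+e+ac$. The equations become
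\begin{equation}\label{affine}
 b^2+b=c(a^2+a)+\delta z,\qquad e^2+e=a(c^2+c)+\delta z .
\end{equation}
Their sum is equivalent to
\begin{equation}\label{zeq}
 z^2+z=(a^2+a)(c^2+c).
\end{equation}
Solving for $z$ and then for $b$, we see that $(a,c)\colon\cY^0\to\A^2_R$
is finite \'etale of degree four.

For $i\in\{0,1,r,r+1\}$ put
\[
 A_i=\{x=(0:1:i),\ y_1=i^2y_0\},\qquad D=\{x_0=0,\ y=(0:0:1)\},
\]
and let $A_i^*$ and $D^*$ be their images under the exchange. Put also
\[
 E=A_r+A_{r+1}+A_r^*+A_{r+1}^*,\qquad w=1/a,\qquad p=b/a .
\]

\begin{lemma}\label{geometry}
The scheme $\cY$ is smooth over $R$, and its fibres are K3 surfaces. In
each fibre, the complement of $\cY^0$ consists of the ten smooth rational
curves $A_i$, $A_i^*$, $D$, $D^*$, whose only intersections are
\[
 A_i\cdot D=A_i^*\cdot D^*=D\cdot D^*=1 .
\]
The function $w$ vanishes to order one along $A_i$ and to order two along
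$D$. At the generic points of $A_i$ and $D$, the functions $p$, $c$ and
$we$ are regular, and on these curves $c=p^2$ and $we=0$.
\end{lemma}

\begin{proof}
Suppose $x_0=0$. If $x_1=0$, then $y_0=0$ and we obtain $D^*$. If
$x=(0:1:p)$, the equations reduce to $y_1=p^2y_0$ and $y_0^2\phi(p)=0$,
where
\[
 \phi(p)=(p^2+p)(p^2+p+\delta).
\]
We obtain $D$ and the four curves $A_i$. The case $y_0=0$ is symmetric.

On the chart $x=(w:1:p)$, $y=(1:c:e)$, the equations are
\begin{equation}\label{chart}
\begin{aligned}
 p^2+c+w(p+c)+\delta w(p+c+we)&=0,\\
 w(e^2+e)+c^2+c+\delta(p+c+we)&=0 .
\end{aligned}
\end{equation}
At $w=0$, their Jacobian with respect to $(p,c)$ is the unit $\delta$.
Thus $(w,e)$ are \'etale coordinates along $A_i\setminus D$.

On the chart $x=(w:1:p)$, $y=(s:q:1)$, the equations are
\[
\begin{aligned}
 s(p^2+wp)+q(1+w)+\delta w(ps+q+w)&=0,\\
 w(1+s)+q^2+sq+\delta s(ps+q+w)&=0 .
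\end{aligned}
\]
On $D=\{w=s=q=0\}$, their Jacobian with respect to $(w,q)$ is $1$. Thus
$(p,s)$ are \'etale coordinates along $D\setminus D^*$, and we find
$q\equiv sp^2$ and $w\equiv s^2\phi(p)$ modulo $s^3$. Here $c=q/s$ and
$e=1/s$.

At the point $D\cap D^*$, the linear terms of \eqref{surface} are $y_0$
and $x_0$, so $(x_1,y_1)$ are \'etale coordinates. These charts prove
smoothness and the assertions about the curves. Finally, a smooth
complete intersection of bidegrees $(2,1)$ and $(1,2)$ in
$\Pp^2\times\Pp^2$ is a K3 surface.
\end{proof}

The formulas
\[
\begin{aligned}
 g(a,b,c,e)&=(c,\ e+c,\ a+1,\ b),\\
 j(a,b,c,e)&=(a,\ b+r,\ c,\ e+r+1)
\end{aligned}
\]
define automorphisms of $\Pp^2\times\Pp^2$ preserving $\cY$, with
$g^*z=z$ and $j^*z=z+1$. Let $\Gamma=\langle g,j\rangle$. On the
$(a,c)$-plane, $g$ induces $(a,c)\mapsto(c,a+1)$, which generates a free
action of $\Z/4$. Since $g^4(a,b,c,e)=(a,b+1,c,e+1)$, the group
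$\langle g^4,j\rangle$ acts simply transitively on the fibres of
$\cY^0\to\A^2_R$. Hence $\Gamma$ has order $16$ and acts freely on
$\cY^0$. The element $j$ preserves each component of $E$, while $g$
permutes them cyclically:
\begin{equation}\label{cycle}
 A_r\longmapsto A_r^*\longmapsto A_{r+1}\longmapsto A_{r+1}^*
 \longmapsto A_r .
\end{equation}

Let $\omega\in H^0(\cY^0,\Omega^1/B_1)$ be the class of $a\,dc$. Since
$a\,dc+c\,da$ is exact, $\omega$ is invariant under $\Gamma$ and under
the exchange.

\begin{lemma}\label{form}
If $t$ is an equation for $E$ on an open set $V\subseteq\cY$, then
$\omega+\rho\,dt/t$ extends to a section of $\Omega^1/B_1$ over $V$.
\end{lemma}

\begin{proof}
The scheme $\cY$ is smooth over $\Ff_2$, so $\Omega^1/B_1$ is locally free
over $\Oo^2$. It is therefore enough to work in codimension one, and by
symmetry at the generic points of $A_i$ and $D$. The first equation of
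\eqref{chart} reads $c=p^2+wh$, where $h=(1+\delta)(p+c)+\delta we$ is
regular at these points. Hence
\begin{equation}\label{log}
 a\,dc=dh+h\,\frac{dw}{w}.
\end{equation}
Along $D$, the function $w$ is a square times a unit, so this form is
regular. Along $A_i$ it has a logarithmic pole with residue
$(1+\delta)(i^2+i)$. This is $0$ for $i=0,1$ and $\rho$ for $i=r,r+1$.
\end{proof}

For the rest of this section, $F$ is a field of characteristic two,
$r\in F\setminus\Ff_4$, and $Y/F$ is the corresponding fibre of $\cY$.

\begin{lemma}\label{no log}
One has $H^0(Y,\Omega^1_{Y/F}(\log E))=0$. If $F=K$ and $r\notin K^2$,
then the Kodaira--Spencer class of $Y$ is nonzero.
\end{lemma}

\begin{proof}
By Lemma~\ref{form}, the relative form $da\wedge dc=d\omega$ is regular
on $Y$. As $Y$ is a K3 surface, it vanishes nowhere. Let $\theta$ be a
section of $\Omega^1_{Y/F}(\log E)$, and write
$\theta\wedge dc=f\,da\wedge dc$. Since $dc=w\cdot a\,dc$, formula
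\eqref{log} shows that $f$ is regular along each $A_i$ and vanishes along
$D$. Its poles therefore lie on $\Theta=2D^*+\sum_iA_i^*$. The divisor
$\Theta$ has degree zero on each of its components, so it is nef, and
$\Theta\cdot D=2$. If $f\neq0$, we get
$\Theta\cdot\operatorname{div}(f)>0$, which is impossible. Hence
$\theta\wedge dc=0$. By symmetry $\theta\wedge da=0$, so $\theta=0$.

Suppose now that $F=K$, $r\notin K^2$, and the Kodaira--Spencer class
vanishes. Then $d/d\rho$ lifts to a derivation of $\Oo_Y$; note that
$d\rho=dr\neq0$. By Lemma~\ref{form}, the absolute form $da\wedge dc$ is
locally the sum of a regular form and $d\rho\wedge dt/t$. Contracting it
with the derivation and passing to relative forms gives a section of
$\Omega^1_{Y/K}(\log E)$ with residue $1$. This is a contradiction.
\end{proof}

\begin{lemma}\label{covers}
The fields $F(Y)(\sqrt c)$ and $F(Y)(\sqrt a)$ are purely transcendental
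over $F$, and every $\alpha\in\Br(Y)$ becomes constant over each of them.
Consequently, $\alpha$ takes a single value on
$\{P\in Y^0(F):c(P)\in F^2\}$, and a single value on
$\{P\in Y^0(F):a(P)\in F^2\}$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $c$. Put $\kappa=c^2+c$. By
\eqref{affine} we have $\delta z=e^2+e+\kappa a$, so $F(Y)=F(a,c,e)$, and
\eqref{zeq} becomes
\[
 e^4+(1+\delta)e^2+\delta e=\kappa(\kappa+\delta^2)a^2+\rho\kappa a .
\]
The element $m=\kappa+\delta(c+\sqrt c)$ satisfies
$m^2=\kappa(\kappa+\delta^2)$. It does not lie in $F(Y)$, since
$dc\neq0$. With $\tau=(ma+e^2)/e$, the equation becomes
\[
 e\,\bigl(\tau^2+1+\delta+\rho\kappa/m\bigr)=\delta+\rho\kappa\tau/m .
\]
The bracket is nonzero because $\tau^2\in F(Y)$ and $m\notin F(Y)$.
Hence $F(Y)(\sqrt c)=F(\sqrt c,\tau)$.

The resulting rational map $\Pp^2_F\dashrightarrow Y$ is defined outside
a finite set. By purity, the pullback of $\alpha$ lies in
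$\Br(\Pp^2_F)=\Br(F)$. The cover of $Y^0$ obtained by adjoining $\sqrt c$
is \'etale over the $(a,\sqrt c)$-plane. It is thus smooth, and its
Brauer group injects into that of its function field. So $\alpha$ is
constant on this cover, which proves the last assertion.
\end{proof}

In particular, $Y$ is unirational, hence supersingular.

\begin{lemma}\label{fibrations}
The functions $z$ and $\tilde z=z+\delta(a+c)$ define genus one
fibrations $Y\to\Pp^1$ with smooth general fibre. The group $\Gamma$
changes each of them by adding elements of $\Ff_2$. In $\Omega^1_{Y/F}$,
\begin{equation}\label{dz}
\begin{aligned}
 dz&=(c^2+c)\,da+(a^2+a)\,dc,\\
 d\tilde z&=(c^2+c+\delta)\,da+(a^2+a+\delta)\,dc .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
On $A_i$ and $D$, the functions $wz$ and $w\tilde z$ restrict to $p^2+p$
and $p^2+p+\delta$. By Lemma~\ref{geometry} and symmetry, the polar
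divisors of $z$ and $\tilde z$ are
\[
 2D+2D^*+E\qquad\text{and}\qquad 2D+2D^*+A_0+A_1+A_0^*+A_1^* .
\]
Both have Kodaira type $\mathrm I_1^*$, so each is a fibre of a genus one
pencil on the K3 surface $Y$. This type does not occur in a
quasi-elliptic fibration \cite{RS}. The remaining assertions follow from
the formulas for $g$ and $j$ and from \eqref{zeq}.
\end{proof}

\section{The twisted surface}

From now on $r$ and $v_0$ are as in Theorem~\ref{main}, and $Y=Y_r$.
Choose $\gamma\in K$, a unit at $v_0$, such that the residue of
$\ell=\rho\gamma^4$ has trace $1$ over $\Ff_2$. Let $\eta,\zeta\in K^s$
satisfy
\[
 \eta^2+\eta=\ell,\qquad \zeta^2+\zeta=\ell\eta,
\]
and put $L=K(\eta)$ and $M=K(\zeta)$. The extension $M/K$ is cyclic of
degree four, with generator $(\eta,\zeta)\mapsto(\eta+1,\zeta+\eta)$, and
$v_0$ is inert in it. Let $\chi\colon\Gal(K^s/K)\to\Z/4$ be the character
sending this generator to $1$. We write $(\chi,u)$ for the class of the
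cyclic algebra. Since
$N_{M/K}(\zeta)=\ell^2(\eta^2+\eta)=\rho^3\gamma^{12}$, we have
\begin{equation}\label{norm}
 (\chi,\rho)=0\in\Br(K).
\end{equation}

Choose $\mu\in K$, integral at $v_0$, and a point $P_*\in Y^0(K^s)$ with
\begin{equation}\label{base point}
 a(P_*)=(\zeta+\mu)^2,\qquad c(P_*)=(\zeta+\eta+\mu)^2 .
\end{equation}
An element $\sigma\in\Gal(K^s/K)$ acts on this pair as $g^{\chi(\sigma)}$
does. Hence $\sigma P_*=\varphi(\sigma)P_*$ for a unique
$\varphi(\sigma)\in\Gamma$, and the image of $\varphi(\sigma)$ in
$\Gamma/\langle g^4,j\rangle=\Z/4$ is $\chi(\sigma)$. Let $X$ be the
corresponding twist of $Y$. Thus, for a field $F\supseteq K$,
\[
 X(F)=\{P\in Y(F^s):\sigma P=\varphi(\sigma)P
 \text{ for all }\sigma\in\Gal(F^s/F)\},
\]
and $P_*\in X(K)$. The open set $Y^0$ descends to $X^0\subset X$. The
divisor $E$, the class $\omega$, and the two fibrations also descend. We
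have
\begin{equation}\label{transverse}
 a^2+a+c^2+c=\ell^2\neq0\quad\text{at }P_*,
\end{equation}
so the two fibrations are transverse at $P_*$ by \eqref{dz}.

The Kodaira--Spencer class commutes with separable algebraic extensions,
so it is nonzero for $X$ by Lemma~\ref{no log}. The same lemma shows that
$X$ has no vector fields. An isomorphism over $\overline K$ with a
constant surface would therefore be defined over $K^s$, and would make
this class vanish. This proves Theorem~\ref{main}(i).

\begin{prop}\label{density}
One can choose $\gamma$ and $\mu$ so that $P_*$ lies on smooth fibres of
both fibrations and $X(K)$ is Zariski dense.
\end{prop}

\begin{proof}
There is an integer $N\geq1$ killing the $K$-rational torsion of every
elliptic curve over $K$. For nonconstant $j$-invariant this is Levin's
theorem \cite{Le}; see also \cite{Po}. A curve with constant $j$-invariant
becomes constant over an extension of degree at most $24$, and its
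torsion is bounded as well.

Let $H$ be the $\Gamma$-invariant ample divisor $\{x_0y_0=0\}$. If
$\Phi$ is a smooth fibre of $z$ or $\tilde z$, only finitely many
$P\in\Phi$ are such that $N$ kills the class of $(H\cdot\Phi)P-H|_\Phi$.
These points and the singular fibres are contained in a proper closed
subset $Z\subset Y$, which does not depend on $\gamma$ or $\mu$. If
$P\in X(K)\setminus Z$, both fibres through $P$ are elliptic curves of
positive rank.

As $\gamma$ and $\mu$ vary, the points \eqref{base point} form an
infinite subset of each of infinitely many lines $a+c=\eta^2$. So we can
arrange that $P_*\notin Z$. The $z$-fibre through $P_*$ then has
infinitely many rational points outside $Z$, and $\tilde z$ is not
constant on it. Hence infinitely many $\tilde z$-fibres have infinitely
many rational points.
\end{proof}

We fix such a choice, which gives Theorem~\ref{main}(ii). Call a place
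$v$ \emph{good} if $\rho$ is a unit at $v$ and $\varphi$ is unramified at
$v$. Almost all places are good. So is $v_0$, because $\cY^0$ is finite
\'etale over the plane. At a good place, twisting $\cY_{\Oo_v}$ gives a
smooth projective model $\cX/\Oo_v$ of $X_{K_v}$. By \'etale descent,
Lemma~\ref{form} holds on $\cX$: this scheme is covered by affine open
sets $V$ on which
\begin{equation}\label{local form}
 \omega=\theta+\rho\,\frac{dt}{t}\quad\text{modulo exact forms},
\end{equation}
with $\theta\in\Omega^1(V)$ and $t$ an equation for $E$.

\section{A reciprocity law}

Let $F$ be $K$ or one of its completions. Every $h\in F^s$ is uniquely
of the form $h_0^2+\rho h_1^2$ with $h_0,h_1\in F^s$, and then
$h'=h_1^2$. For $h\neq0$, a direct computation gives
\begin{equation}\label{identity}
 C\Bigl(\rho\,\frac{dh}{h}\Bigr)=\frac{h_0h_1}{h}\,d\rho,\qquad
 \wp\Bigl(\frac{\rho h'}{h}\Bigr)=\rho\Bigl(\frac{h_0h_1}{h}\Bigr)^2 .
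\end{equation}

For $P\in X^0(F)$ with coordinates $a,c\in F^s$, put
\[
 \nu(P)=\sqrt{a'}\sqrt{c'},\qquad\text{so that}\qquad
 C(\omega_{|P})=\nu(P)\,d\rho .
\]
A Galois element $\sigma$ exchanges $\sqrt{a'}$ and $\sqrt{c'}$ if
$\chi(\sigma)$ is odd, and fixes them otherwise. Thus $\nu(P)$ lies in
$F$ and is a norm from $L\otimes_KF$. Define
\[
 \xi(P)=\rho\,\nu(P)^2\in F/\wp(F)=H^1(F,\Z/2).
\]
If $\xi(P)=0$, choose $u\in F^\times$ with $u^2+u=\rho\,\nu(P)^2$ and put
\[
 \beta(P)=(\chi,u)\in\Br(F).
\]
This class is well defined up to sign. Indeed, $u=1$ if $\nu(P)=0$, and
otherwise \eqref{norm} gives
\[
 (\chi,u)+(\chi,u+1)=(\chi,\rho)+(2\chi,\nu(P))=0 .
\]
In particular, for $F=K_v$ the conditions $\beta(P)=0$ and
$\inv_v\beta(P)=1/2$ are unambiguous.

The function $\nu$ is continuous on $X^0(K_v)$, the map $\wp$ is a local
homeomorphism of $K_v$, and local norm groups are open. So $\xi$ is
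locally constant, and $\pm\beta$ is locally constant on the open set
$\{\xi=0\}$. By \eqref{base point} we have $\nu(P_*)=0$, and therefore
$\xi(P_*)=0$ and $\beta(P_*)=0$.

\begin{lemma}\label{unramified}
Let $v$ be a good place with $v(d\rho)=0$, and let $P\in X^0(K_v)$. Then
$\xi(P)$ is unramified. If $\xi(P)=0$, then $\beta(P)=0$.
\end{lemma}

\begin{proof}
Extend $P$ to a section of $\cX$, apply \eqref{local form} near its
reduction, and put $h=t(P)\neq0$. Since $d\rho$ generates
$\Omega^1_{\Oo_v}$, the first identity in \eqref{identity} gives
\[
 \nu(P)=\nu_0+h_0h_1/h,\qquad \nu_0\in\Oo_v .
\]
By the second identity, $\xi(P)$ is the class of $\rho\nu_0^2\in\Oo_v$,
which is unramified.

Suppose $\xi(P)=0$. If $v$ splits completely in $M$, there is nothing to
prove. Otherwise, by \eqref{cycle}, Frobenius preserves none of the four
disjoint geometric components of $E$ in the special fibre. So $E$ has no
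$k_v$-point, and we may take $t=1$. Then $\nu(P)$ is integral, and one
root $u$ of $u^2+u=\rho\,\nu(P)^2$ is a unit. As $\chi$ is unramified at
$v$, we get $(\chi,u)=0$.
\end{proof}

Let $S$ be a finite set of places containing those that are not good and
the zeros of $d\rho$. In particular, $v_0\in S$. The field $K$ has only
finitely many everywhere unramified quadratic extensions. We enlarge $S$
so that each of them is nonsplit at some place of $S$.

\begin{prop}\label{reciprocity}
Let $P\in X^0(K)$, and suppose that $\xi(P)$ vanishes over $K_v$ for
every $v\in S$. Then $\xi(P)=0$ and $\sum_{v\in S}\inv_v\beta(P)=0$.
\end{prop}

\begin{proof}
By Lemma~\ref{unramified}, the character $\xi(P)$ is unramified outside
$S$. It is split at $S$, so it vanishes by the choice of $S$. By the same
lemma, the class $\beta(P)\in\Br(K)$ has invariant zero outside $S$. The
assertion follows from global reciprocity.
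\end{proof}

The next lemma is where we use the vanishing of $dr$ at $v_0$.

\begin{lemma}\label{local point}
There is $Q\in X^0(K_{v_0})$ with $\xi(Q)=0$ and
$\inv_{v_0}\beta(Q)=1/2$.
\end{lemma}

\begin{proof}
Let $\pi$ be a uniformizer at $v_0$. Write $d\rho=\epsilon^2d\pi$, and let
$n\geq1$ be the valuation of $\epsilon$. For $h=1+\pi^{2n-1}$, the element
$u=\rho h'/h$ has valuation $-2$. By \eqref{identity} we have
$u^2+u=\rho m^2$ with $m\in K_{v_0}$, and $m$ also has valuation $-2$.
Since $L_{v_0}/K_{v_0}$ is unramified, we can write $m=f\bar f$, where
$f\in L_{v_0}$ has valuation $-1$ and $\bar f$ is its conjugate.

The element $\pi\epsilon^2f^2$ has positive valuation, and its derivative
is $f^2$. By Hensel's lemma, over the maximal unramified extension of
$\Oo_{v_0}$ there is a unique point $Q$ of $\cY^0$, congruent to $P_*$,
with
\[
 a(Q)=a(P_*)+\pi\epsilon^2f^2,\qquad
 c(Q)=c(P_*)+\pi\epsilon^2\bar f^2 .
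\]
For $\sigma$ in the local Galois group, the points $\sigma Q$ and
$\varphi(\sigma)Q$ have the same reduction and the same coordinates
$(a,c)$, so they are equal. Thus $Q\in X^0(K_{v_0})$, and
$\nu(Q)=f\bar f=m$. It follows that $\xi(Q)=0$ and $\beta(Q)=(\chi,u)$.
At $v_0$ the character $\chi$ is unramified of order four, and $u$ has
valuation $-2$. So the invariant is $1/2$.
\end{proof}

\section{The adelic sets}

It remains to show that the Brauer group does not distinguish $Q$ from
$P_*$. We first recall the results of Kato that we need.

Let $v$ be a good place with uniformizer $\pi$, and let $X_v$ be the
special fibre of $\cX$. Let $\Oo_{\cK}$ be the henselization of $\cX$ at
the generic point of $X_v$. Its fraction field is $\cK$ and its residue
field is $\mathsf k=k_v(X_v)$. The group $\Br(\cK)$ has an exhaustive
increasing filtration $(\fil_n)_{n\geq0}$ with the following properties.

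\begin{enumerate}[label=(K\arabic*)]
\item Every element of $\fil_0$ is uniquely the sum of an element of
$\Br(\Oo_{\cK})$ and a cyclic algebra $(\psi,\pi)$ with
$\psi\in H^1(\mathsf k,\Q/\Z)$. All such sums lie in $\fil_0$
\cite[Proposition~6.1]{Ka}. We call $\psi$ the residue.

\item For $n\geq1$ there is an injective homomorphism
\[
 \rsw_n\colon\fil_n/\fil_{n-1}\longrightarrow
 \Omega^2_{\mathsf k}\oplus\Omega^1_{\mathsf k},
\]
whose values $(\tau_2,\tau_1)$ satisfy $d\tau_1=n\tau_2$. If
$\theta\in\pi^{-n}\Omega^1_{\Oo_{\cK}}$, then $[\theta]\in\fil_n$, and
$\rsw_n[\theta]=(\tau_2,\tau_1)$ is determined by the congruence of
logarithmic forms
$\pi^nd\theta\equiv\tau_2+\tau_1\wedge d\pi/\pi\pmod\pi$. See
\cite[\S\S3,\,5]{Ka} and \cite[\S2]{BN}.

\item If $V\subseteq\cX$ is an open set meeting $X_v$ and
$\alpha\in\Br(V_{K_v})$ lies in $\fil_n$, with $n\geq1$, then both
components of $\rsw_n(\alpha)$ are regular on $V\cap X_v$
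\cite[Theorem~7.1]{Ka}. See also \cite{KM}.
\end{enumerate}

\begin{prop}\label{good Brauer}
Let $v$ be a good place and $\alpha\in\Br(X_{K_v})$. Then there are
$\alpha_0\in\Br(K_v)$ and $h\in K_v^\times$ such that
\[
 \alpha(P)=\alpha_0+[\xi(P),h)\qquad\text{for all }P\in X^0(K_v).
\]
\end{prop}

\begin{proof}
For $\lambda\in K_v$ put
$\alpha_\lambda=\alpha+[\lambda^2\omega]\in\Br(X^0_{K_v})$. Let $n\geq0$
be minimal such that some $\alpha_\lambda$ lies in $\fil_n$, and fix such
a $\lambda$. Modulo $\wp(K_v)$, the element $\rho\lambda^2$ is congruent
to an element $\kappa$ that either has a pole of odd order $m$ or is
integral. In the second case put $m=0$. On an open set $V$ as in
\eqref{local form}, we have
\begin{equation}\label{split}
 \alpha_\lambda=\alpha_V+[\kappa\,dt/t],\qquad
 \alpha_V=\alpha+[\lambda^2\theta]\in\Br(V_{K_v}).
\end{equation}

The class $[\kappa\,dt/t]$ lies in $\fil_m$. If $m>0$, then (K2) gives
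\[
 \rsw_m[\kappa\,dt/t]=(0,\kappa_0\,dt/t),\qquad \kappa_0\in k_v^\times .
\]
If $m>n$, this would also be $\rsw_m(\alpha_V)$. For $V$ meeting
$E\cap X_v$, that contradicts (K3). Hence $m\leq n$.

Suppose $n>0$, and write $\rsw_n(\alpha_\lambda)=(\tau_2,\tau_1)\neq0$.
By \eqref{split} and (K3), the form $\tau_2$ is regular on $X_v$, and
$\tau_1$ is regular apart from logarithmic poles along $E$. By
Lemma~\ref{no log}, $\tau_1=0$. So $\tau_2\neq0$, and $n$ is even by
(K2). Since $X_v$ is a K3 surface, $\tau_2=\epsilon^2d\omega$ with
$\epsilon\in k_v$. Replacing $\lambda$ by $\lambda+\epsilon\pi^{-n/2}$
moves $\alpha_\lambda$ into $\fil_{n-1}$, contrary to minimality. Hence
$n=m=0$.

Adding $\epsilon\in k_v$ to $\lambda$ keeps $\alpha_\lambda$ in $\fil_0$
and adds $\rho\epsilon^2$ to $\kappa$. We may thus assume that
$\kappa\in\pi\Oo_v\subset\wp(K_v)$. Then $\rho\lambda^2\in\wp(K_v)$, and
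\eqref{split} shows that $\alpha_\lambda\in\Br(X_{K_v})$.

Let $\psi$ be the residue of $\alpha_\lambda$, and let $F/K_v$ be a
finite unramified extension that trivializes $\varphi$. By
Lemma~\ref{covers}, $\alpha_\lambda$ becomes constant over
$F(Y)(\sqrt c)$. The function $c$ is not a square on the special fibre.
So adjoining $\sqrt c$ leaves $\pi$ a uniformizer and gives a purely
inseparable residue extension, which does not change $H^1(-,\Q/\Z)$.
Therefore $\psi$ vanishes over $\overline{k_v}(X_v)$, that is,
$\psi\in H^1(k_v,\Q/\Z)$. Put $\alpha_0=(\psi,\pi)\in\Br(K_v)$. By (K1)
and purity, $\alpha_\lambda-\alpha_0\in\Br(\cX)$. Since $\cX$ is proper
and $\Br(\Oo_v)=0$, we obtain
\[
 \alpha(P)=\alpha_0+[\lambda^2\omega_{|P}]
 =\alpha_0+[\lambda\,\nu(P)\,d\rho].
\]

Finally, choose $h\in K_v^\times$ with $h^2+h=\rho\lambda^2$. Then
$h_0=h$ and $h_1=\lambda$, so $C(\rho\,dh/h)=\lambda\,d\rho$ by
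\eqref{identity}. Hence
\[
 [\lambda\,\nu(P)\,d\rho]=[\nu(P)^2\rho\,dh/h]=[\xi(P),h).\qedhere
\]
\end{proof}

This already shows that the adelic point equal to $Q$ at $v_0$ and to
$P_*$ elsewhere lies in the Brauer--Manin set. To obtain open sets at all
places, including the bad ones, we use the two fibrations.

\begin{lemma}\label{open}
For every place $v$, the point $P_*$ has a neighbourhood in $X(K_v)$ on
which every element of $\Br(X_{K_v})$ is constant.
\end{lemma}

\begin{proof}
Let $F/K_v$ be a finite Galois extension that trivializes $\varphi$. Call
$P\in Y(F)$ \emph{neutral} if $\alpha(P)=\alpha(P_*)$ for all
$\alpha\in\Br(Y_F)$. We first show that all points of $Y(F)$ close to
$P_*$ are neutral.

Regard $Y(F)$ as an analytic manifold of dimension four over the local
field $F^2$. Near $P_*$, the coordinates $(a,c)$ identify it with an open
subset of $F\times F$. Consider the submanifolds
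\[
 T_a=\{a\in F^2\},\qquad T_c=\{c\in F^2\},\qquad T=T_a\cap T_c,
\]
of dimensions $3$, $3$ and $2$. They contain $P_*$, so they consist of
neutral points by Lemma~\ref{covers}. On a smooth projective curve,
evaluation of a Brauer class respects linear equivalence. Thus, if
$P_1\in T_a$, $P_2\in T_c$ and $P_3\in T$ lie on one smooth fibre of
$\tilde z$, the point $P_1+P_2-P_3$ of that fibre is neutral.

Write $d\tilde z=A\,da+B\,dc$ at $P_*$. By \eqref{dz}, \eqref{base point}
and \eqref{transverse}, we have $A'=B'=\delta'=1$ and $A\neq B$. So
$(A/B)'\neq0$, and $A,B$ form a basis of $F$ over $F^2$. It follows that
$\tilde z\colon T\to F$ is a local isomorphism at $P_*$. The triples
$(P_1,P_2,P_3)$ therefore form a manifold of dimension four near
$(P_*,P_*,P_*)$, on which $\tilde z$ is a submersion.

The tangent line of the $\tilde z$-fibre at $P_*$ is
$\{s(B,A):s\in F\}$. It meets the tangent spaces of $T_a$ and $T_c$ in
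the subspaces $s\in B^{-1}F^2$ and $s\in A^{-1}F^2$, which are
complementary. Hence $(P_1,P_2,P_3)\mapsto P_1+P_2-P_3$ is a local
isomorphism, and its image is a neighbourhood of $P_*$ consisting of
neutral points.

Now let $P_1,P_2\in X(K_v)$ be close to $P_*$ and lie on one fibre $\Phi$
of $z$ or $\tilde z$. Take $P_1$ as the origin of $\Phi$. The trace map
$\Phi(F)\to\Phi(K_v)$ is a submersion at the origin, because $F/K_v$ is
separable. By the implicit function theorem, with $P_1$ as a parameter,
$P_2$ is the trace of a point $P\in\Phi(F)$ close to $P_*$. Both $P$ and
$P_1$ are neutral, so for $\alpha\in\Br(X_{K_v})$ we get
\[
 \alpha(P_2)-\alpha(P_1)
 =\operatorname{cor}_{F/K_v}\bigl(\alpha_F(P)-\alpha_F(P_1)\bigr)=0 .
\]
The two fibrations are transverse at $P_*$, so every point of $X(K_v)$
close to $P_*$ is joined to it by two such steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
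Only (iii) remains. Let $U_{v_0}$ be the set of $P\in X^0(K_{v_0})$ with
$\xi(P)=0$ and $\inv_{v_0}\beta(P)=1/2$. It is open, and it is nonempty by
Lemma~\ref{local point}. For $v\neq v_0$, let $U_v\subseteq X^0(K_v)$ be
an open neighbourhood of $P_*$ as in Lemma~\ref{open}, small enough that
$\xi$ and $\beta$ vanish on it.

Let $(P_v)\in\prod_vU_v$ and $\alpha\in\Br(X)$. At every place,
$\alpha(P_v)=\alpha(P_*)$ in $\Br(K_v)$. For $v\neq v_0$ this holds by the
choice of $U_v$. For $v=v_0$ it follows from
Proposition~\ref{good Brauer}, since $\xi(P_{v_0})=\xi(P_*)=0$. As $P_*$
is a rational point,
\[
 \sum_v\inv_v\alpha(P_v)=\sum_v\inv_v\alpha(P_*)=0 .
\]
Thus $\prod_vU_v\subseteq X(\A_K)^{\Br(X)}$.

A rational point $P$ in $\prod_{v\in S}U_v$ would lie in $X^0(K)$, and
$\xi(P)$ would vanish at every place of $S$. We would then have
$\sum_{v\in S}\inv_v\beta(P)=1/2$, contrary to
Proposition~\ref{reciprocity}.
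\end{proof}

\section*{Final comments}

One would like to know whether the Brauer--Manin obstruction can also be
insufficient for K3 surfaces in odd characteristic, or for K3 surfaces of
finite height. We have settled neither question. Our surfaces are
supersingular, and since they have rational points they say nothing about
the Hasse principle.

The construction depends on the characteristic through the formula
$C(a\,dc)=\nu\,d\rho$. In characteristic two, $\nu$ is a binary quadratic
form in the components of $a$ and $c$ with respect to the basis $1,\rho$.
After twisting it becomes a norm form, and this is what makes $\beta$
well defined up to sign. In characteristic $p$, the corresponding
quadratic form has $2p-2$ variables, and we know of no substitute for
$\beta$ when $p>2$.

\end{document}
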